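\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\title[Square-root cancellation in Birch's theorem]
{Traces of Hecke operators and square-root cancellation in Birch's theorem for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birch showed that the normalized Frobenius traces of the elliptic curves over $\F_p$ approach the Sato-Tate distribution as $p\to\infty$. We determine the rate of convergence for almost all $p$. For any fixed interval the error is $O(p^{-1/2+\eps})$ outside a power-saving set of primes, and the Wasserstein distance to the limit is $p^{-1/2+o(1)}$ for almost all $p$. For the discrepancy, where the interval may depend on $p$, we obtain $O(p^{-5/12+\eps})$ for almost all $p$. The classical exponent in these problems is $1/4$. The proofs are unconditional. They use the Eichler-Selberg trace formula, the large sieve, and a maximal inequality for sums of Kloosterman sums.
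\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this paper is to find the true size of the error term in the vertical Sato-Tate law for elliptic curves over $\F_p$, when $p$ is a typical prime. The trace of Frobenius takes only about $4\sqrt p$ values, so the error cannot in general be smaller than $p^{-1/2}$. The problem is whether it is ever much larger. We show that for each fixed interval it is $O(p^{-1/2+\eps})$ for almost all $p$. We also show that for almost all $p$ it is $O(p^{-5/12+\eps})$ in all intervals at once.

The limit law is due to Birch \cite{Birch}, who expressed the moments of the traces of Frobenius through traces of Hecke operators. Deligne's bound and an argument of Niederreiter \cite{Nied} then give the error term $O(p^{-1/4})$. See Katz \cite[Ch.~13]{Katz}, Banks and Shparlinski \cite{BS}, and Murty and Prabhu \cite{MP}. Later work treats joint distributions \cite{HW} and asymptotics in short intervals \cite{Ma}. Baier and Prabhu \cite{BP} average over both the curve and the prime, and reach square-root cancellation in that setting under unproved hypotheses on Hecke eigenvalues. We know of no published unconditional improvement of the exponent $1/4$, even for almost all $p$.

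The question is parallel to that of the error term in the prime geodesic theorem, where class numbers of discriminant $t^2-4$ replace those of discriminant $t^2-4p$. An exponent $1-\theta$ there corresponds to an error $p^{-\theta}$ here. The exponent $25/36$ of Soundararajan and Young \cite{SY}, and their exponent $2/3$ under the Lindel\"of hypothesis, correspond to $\theta=11/36$ and $\theta=1/3$. Balog, Bir\'o, Harcos and Maga \cite{BBHM} obtain $7/12$ in mean square by averaging over the endpoint of the sum over $t$. We average over $p$ instead, and the endpoint is either fixed or chosen in the worst way for each $p$.

\subsection{Elliptic curves and the Sato-Tate measure}

Throughout, $p\geq5$ is prime. There are $p(p-1)$ pairs $(a,b)\in\F_p^2$ for which $y^2=x^3+ax+b$ defines an elliptic curve $E$. Write $t_E=p+1-\#E(\F_p)$. For an interval $I\subseteq[-1,1]$, let $\mu_p(I)$ be the proportion of these pairs with $t_E/(2\sqrt p)\in I$.

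An isomorphism class is represented by $(p-1)/|\Aut_{\F_p}(E)|$ pairs. Deuring's theorem \cite{Deu}, in the form given in \cite[\S1]{Lenstra}, therefore says that
\begin{equation}\label{deuring}
\mu_p(I)=\frac1{2p}\sum_{\substack{t\in\Z\\ t/(2\sqrt p)\in I}}H(4p-t^2).
\end{equation}
Here $H$ is the Hurwitz class number, normalized so that $H(3)=1/3$ and $H(4)=1/2$. Put
\[
\mu_{\ST}(I)=\frac2\pi\int_I\sqrt{1-u^2}\,du,\qquad \delta(p;I)=\mu_p(I)-\mu_{\ST}(I).
\]
The \emph{Wasserstein distance} and the \emph{discrepancy} between $\mu_p$ and $\mu_{\ST}$ are
\[
W(p)=\int_{-1}^1\big|\delta(p;[-1,u])\big|\,du
\qquad\text{and}\qquad
\Delta(p)=\sup_I|\delta(p;I)|.
\]

We write $e(z)=e^{2\pi iz}$. The letter $\eps$ denotes an arbitrarily small positive number, and implied constants may depend on it. They never depend on $I$.

\subsection{Main results}

Our first result gives square-root cancellation in mean square.

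\begin{thm}\label{fixed}
For every interval $I\subseteq[-1,1]$ and every $x\geq5$,
\[
\sum_{p\leq x}\delta(p;I)^2\ll x^{\eps}.
\]
\end{thm}

In the second result the interval may vary arbitrarily with $p$.

\begin{thm}\label{uniform}
For every $x\geq5$,
\[
\sum_{p\leq x}\Delta(p)^2\ll x^{1/6+\eps}.
\]
\end{thm}

The classical estimate bounds both sums by $O(x^{1/2})$.

\begin{cor}\label{almostall}
Fix $0<\eta<5/12$ and an interval $I$. For all but $O(x^{1-2\eta+\eps})$ primes $p\leq x$ we have
\[
|\delta(p;I)|\leq p^{-1/2+\eta},\qquad W(p)\leq p^{-1/2+\eta},\qquad \Delta(p)\leq p^{-5/12+\eta}.
\]
In the other direction, $W(p)\gg p^{-1/2}$ for every $p$.
\end{cor}

\begin{example}
Take $I=[1/2,1]$ and a small $\eta>0$. For all but $O(x^{1-\eta})$ primes $p\leq x$, the number of pairs $(a,b)$ defining an elliptic curve with at most $p+1-\sqrt p$ points over $\F_p$ is
\[
\left(\frac13-\frac{\sqrt3}{4\pi}\right)p^2+O(p^{3/2+\eta}).
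\]
The error term in \cite{MP}, which holds for every $p$, is $O(p^{7/4})$.
\end{example}

\noindent Remarks:
\begin{enumerate}
\item Theorem \ref{fixed} is best possible apart from the factor $x^\eps$. By the lower bound for $W(p)$, for each large $x$ there is an interval $I$ with $\sum_{x/2<p\leq x}\delta(p;I)^2\gg1/\log x$.
\item We expect that $\Delta(p)\ll p^{-1/2+\eps}$ for every $p$, but we do not prove this. Our results allow exceptional primes, and Theorem \ref{uniform} falls short of the expected exponent by $1/12$.
\item Theorem \ref{fixed} also holds for curves with prescribed rational $2$-torsion. See Theorem \ref{torsion}.
\end{enumerate}

The two theorems come from opposite sides of the trace formula. In Section \ref{hecke} we bound $\delta(p;I)$ by linear forms in the Hecke eigenvalues of about $p$ cusp forms. The coefficients do not depend on $p$, so the spectral large sieve applies. This argument fails once $I$ varies with $p$. In Section \ref{class} we therefore expand the class numbers in \eqref{deuring} in Kloosterman sums, and reduce Theorem \ref{uniform} to a maximal inequality. That inequality is proved in Section \ref{maximal}.

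\section{Point counts and Hecke eigenvalues}\label{hecke}

We first recall the moment formulas, with and without conditions on the $2$-torsion. We then estimate them on average over $p$.

\subsection{Moments}

Let $\mu_{2,p}$ be the measure obtained from $\mu_p$ by conditioning on $E$ having a rational point of order $2$. Let $\mu_{2\times2,p}$ be obtained by conditioning on all of $E[2]$ being rational. We prove the following, which contains Theorem \ref{fixed}.

\begin{thm}\label{torsion}
Let $\nu_p$ be one of the three families $\mu_p$, $\mu_{2,p}$, $\mu_{2\times2,p}$. For every interval $I\subseteq[-1,1]$ and every $x\geq5$,
\[
\sum_{p\leq x}\big(\nu_p(I)-\mu_{\ST}(I)\big)^2\ll x^\eps.
\]
\end{thm}

Define the Chebyshev polynomials by $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$. They are orthonormal for $\mu_{\ST}$. Quadratic twisting changes the sign of $t_E$ and preserves the $2$-torsion, so $\int U_j\,d\nu_p=0$ for odd $j$. Write $\tr_{N,k}T_p$ for the trace of $T_p$ on the cusp forms of weight $k$ for $\Gamma_0(N)$.

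The next proposition follows from the Eichler-Selberg trace formula. The first identity is Birch's \cite{Birch}. The other two are the prime field case of the moment formulas of Kaplan and Petrow \cite[\S3]{KP}, written in the basis $U_j$. The third goes back to Ahlgren \cite{Ahl}.

\begin{prop}\label{moments}
For even $k\geq4$,
\begin{align*}
p\cdot p^{k/2-1}\int U_{k-2}\,d\mu_p&=-\tr_{1,k}T_p-1,\\
\frac{2p-1}{3}\,p^{k/2-1}\int U_{k-2}\,d\mu_{2,p}&=\frac13\tr_{4,k}T_p-\tr_{2,k}T_p-1,\\
\frac{p-2}{6}\,p^{k/2-1}\int U_{k-2}\,d\mu_{2\times2,p}&=-\frac16\tr_{4,k}T_p-\frac12.
\end{align*}
\end{prop}

Let $B_k$ be the set of normalized newforms
\[
f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e(nz)
\]
of weight $k$ for $\Gamma_0(1)$, $\Gamma_0(2)$ or $\Gamma_0(4)$. Then $|B_k|\ll k$, and $B_k$ is empty for odd $k$. Decomposing the traces in Proposition \ref{moments} into newforms gives, for all $k\geq3$,
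\begin{equation}\label{weyl}
\int U_{k-2}\,d\nu_p=\frac{\sqrt p}{m(p)}\sum_{f\in B_k}r_f\lambda_f(p)+O(p^{-k/2}).
\end{equation}
Here $m(p)$ is $p$, $(2p-1)/3$ or $(p-2)/6$, according to the family. The numbers $r_f$ depend only on the family and on the level of $f$, so they are bounded.

\subsection{The large sieve for cusp forms}

\begin{lemma}\label{spectral}
For $K,x\geq1$ and any complex numbers $b_f$,
\[
\sum_{x<n\leq2x}\Big|\sum_{k\leq K}\sum_{f\in B_k}b_f\lambda_f(n)\Big|^2
\ll(Kx)^\eps(K^2+x)\sum_{k\leq K}\sum_{f\in B_k}|b_f|^2.
\]
\end{lemma}

\begin{proof}
Let $\|f\|$ be the Petersson norm of $f$ at its own level. Newforms of a given level and weight are orthogonal. The large sieve of Deshouillers and Iwaniec \cite[Thm 2]{DI}, applied at each of the three levels, thus gives
\[
\sum_{k\leq K}\sum_{f\in B_k}\frac{\Gamma(k)}{(4\pi)^{k-1}\|f\|^2}
\Big|\sum_{x<n\leq2x}a_n\lambda_f(n)\Big|^2
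\ll(K^2+x^{1+\eps})\sum_{x<n\leq2x}|a_n|^2
\]
for all complex $a_n$. The Rankin-Selberg formula and the standard upper bound at $s=1$ give
\[
\frac{(4\pi)^{k-1}\|f\|^2}{\Gamma(k)}\ll L(1,\sym^2f)\ll k^\eps,
\]
see \cite[\S5.12]{IK}. So the weights can be removed at the cost of a factor $K^\eps$. The lemma is the dual of the resulting inequality.
\end{proof}

We pass from moments to intervals with Selberg's polynomials.

\begin{lemma}\label{selberg}
For every interval $I\subseteq[-1,1]$ and integer $M\geq1$ there are real polynomials $P^\pm=\sum_{j=0}^Ma_j^\pm U_j$ such that $P^-\leq\mathbf 1_I\leq P^+$ on $(-1,1)$ and
\[
a_0^\pm=\mu_{\ST}(I)+O(1/M),\qquad a_j^\pm\ll1/j\quad(1\leq j\leq M).
\]
\end{lemma}

\begin{proof}
View $J=\arccos I\subseteq[0,\pi]$ as an arc of $\R/2\pi\Z$. By \cite[Ch.~1]{Mont} there are real trigonometric polynomials $S^-\leq\mathbf 1_J\leq S^+$ of degree at most $M$, each within $O(1/M)$ of $\mathbf 1_J$ in $L^1$. In particular their $m$th Fourier coefficients are $O(1/|m|)$ for $m\neq0$.

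Define $P^\pm(\cos\theta)=S^\pm(\theta)+S^\pm(-\theta)$. The required inequalities hold because $-\theta\notin J$ for $0<\theta<\pi$. The estimate for $a_0^\pm=\int P^\pm d\mu_{\ST}$ follows from the $L^1$ bound. The estimate for $a_j^\pm$ follows from the identity $2\cos m\theta=U_m(\cos\theta)-U_{m-2}(\cos\theta)$ for $m\geq1$, where $U_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
It is enough to treat the primes $x<p\leq2x$. Apply Lemma \ref{selberg} with $M=\lceil\sqrt x\rceil$. For $f\in B_k$ with $3\leq k\leq M+2$ put $b_f^\pm=a_{k-2}^\pm r_f$, and put $b_f^\pm=0$ for all other $f$. Integrating $P^\pm$ against $\nu_p$ and using \eqref{weyl}, we find
\[
|\nu_p(I)-\mu_{\ST}(I)|\ll x^{-1/2}\Big(1+\sum_\pm\Big|\sum_fb_f^\pm\lambda_f(p)\Big|\Big).
\]
The $b_f^\pm$ do not depend on $p$, and
\[
\sum_f|b_f^\pm|^2\ll\sum_{k\leq M+2}\frac{|B_k|}{k^2}\ll\log 2x.
\]
Square, sum over $p$, and apply Lemma \ref{spectral} with $K=M+2$. Since $K^2\ll x$, the sum is $O(x^\eps)$.
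\end{proof}

\section{Class numbers and Kloosterman sums}\label{class}

Write
\[
S(m,n;c)=\sumstar_{a\bmod c}e\Big(\frac{\bar am+an}{c}\Big),
\]
where the star restricts to invertible classes and $a\bar a\equiv1\pmod c$. Theorem \ref{uniform} rests on the following maximal inequality.

\begin{prop}\label{maxprop}
Let $X\geq2$, and let $\beta_c$ be complex numbers with $|\beta_c|\leq1$. For integers $t$ and $n$ put
\[
A(t,n)=\sum_{c\leq X}\frac{\beta_c}{c^2}\sum_{\substack{h\bmod c\\ h\not\equiv0}}S(h^2,n;c)\,e\Big(\frac{ht}{c}\Big),
\qquad
A^*(n)=\max_{T_1,T_2}\Big|\sum_{T_1<t\leq T_2}A(t,n)\Big|,
\]
where the maximum is over integers $-X\leq T_1\leq T_2\leq X$. Then, uniformly in the $\beta_c$,
\[
\sum_{1\leq n\leq X^2}A^*(n)^2\ll X^{7/3+\eps}.
\]
\end{prop}

\noindent The proof occupies Section \ref{maximal}. Here we relate $A(t,p)$ to class numbers.

For $D<0$ with $D\equiv0,1\pmod4$, let $\rho_c(D)$ be the number of $b\bmod 2c$ with $b^2\equiv D\pmod{4c}$. Let $\kappa_c(D)=\sum_{d\mid c}\mu(c/d)\rho_d(D)$, where $\mu$ is the M\"obius function, and put
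\[
L(s,D)=\frac{\zeta(2s)}{\zeta(s)}\sum_{c\geq1}\frac{\rho_c(D)}{c^s}=\zeta(2s)\sum_{c\geq1}\frac{\kappa_c(D)}{c^s}.
\]
We use the following facts from Zagier \cite[Prop.~3]{Zagier}. The function $L(s,D)$ is the $L$-function of an odd primitive quadratic character times a Dirichlet polynomial. Its completion
\[
\Lambda(s)=(|D|/\pi)^{s/2}\,\Gamma\Big(\frac{s+1}{2}\Big)L(s,D)
\]
is entire and satisfies $\Lambda(s)=\Lambda(1-s)$. Finally, the class number formula reads
\begin{equation}\label{cnf}
H(|D|)=\frac{\sqrt{|D|}}{\pi}L(1,D).
\end{equation}

The case $n=1$ of the next identity underlies the work of Bykovskii \cite{Byk} and of Soundararajan and Young \cite{SY} on closed geodesics.

\begin{lemma}\label{fourier}
If $t^2<4n$, then $|\kappa_c(t^2-4n)|\leq c$ and
\[
\kappa_c(t^2-4n)=\frac1c\sum_{h\bmod c}S(h^2,n;c)\,e\Big(\frac{ht}{c}\Big).
\]
\end{lemma}

\begin{proof}
The substitution $b=2u-t$ shows that $\rho_c(t^2-4n)$ counts the roots of $u^2-tu+n$ modulo $c$. Detect these with additive characters, and write each frequency in lowest terms. This gives
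\[
\rho_c(t^2-4n)=\sum_{d\mid c}\frac1d\sumstar_{a\bmod d}\ \sum_{u\bmod d}e\Big(\frac{a(u^2-tu+n)}{d}\Big).
\]
By M\"obius inversion, $\kappa_c(t^2-4n)$ is the term $d=c$, which is at most $c$ in absolute value. Now put $h=-au$.
\end{proof}

We truncate $L(1,D)$ by an approximate functional equation. Altu\u g \cite{Altug} used this device, together with Fourier analysis in $t$, on the elliptic terms of the trace formula. Let
\[
G(s)=\pi^{-s/2}\,\Gamma\Big(1+\frac s2\Big)\,\zeta(2+2s)\,\frac{2s+1}{s(s+1)}.
\]
The factor $2s+1$ cancels the pole of the zeta function. Hence the only pole of $G$ in $\Re s>-1$ is at $s=0$, and it is simple with residue $\zeta(2)$. Also $G$ decays exponentially in vertical strips.

\begin{lemma}\label{expansion}
Fix $0<\eps<1/4$. Let $x$ be large, $x<p\leq2x$, and $X=x^{1/2+\eps}$. Let $A_s(t,p)$ be the function in Proposition \ref{maxprop} with $\beta_c=c^{-s}$. For $t^2<4p$ we have
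\[
\pi H(4p-t^2)=\sqrt{4p-t^2}+\frac1{2\pi i}\int_{(\eps)}G(s)(4p-t^2)^{(1+s)/2}A_s(t,p)\,ds+O(x^\eps).
\]
\end{lemma}

\begin{proof}
Put $D=t^2-4p$. Move the integral of $\Lambda(1+s)/s$ from $\Re s=2$ to $\Re s=-3$, replace $s$ by $-1-s$, and use the functional equation. This gives
\[
\Lambda(1)=\frac1{2\pi i}\int_{(2)}\Lambda(1+s)\Big(\frac1s+\frac1{s+1}\Big)ds,
\]
that is,
\[
L(1,D)=\frac1{2\pi i}\int_{(2)}G(s)|D|^{s/2}\sum_{c\geq1}\frac{\kappa_c(D)}{c^{1+s}}\,ds.
\]
For the terms $c>X$, move the contour to $\Re s=B$ with $B$ large in terms of $\eps$. They contribute $O(x^{B/2}X^{1-B})=O(x^{-1})$. For the terms $c\leq X$, move it to $\Re s=\eps$ and insert Lemma \ref{fourier}. The classes $h\not\equiv0$ produce $A_s(t,p)$.

It remains to treat $h\equiv0$. As $c\leq X<p$, we have $S(0,p;c)=\mu(c)$. These terms therefore contribute
\[
\frac1{2\pi i}\int_{(\eps)}G(s)|D|^{s/2}\sum_{c\leq X}\frac{\mu(c)}{c^{2+s}}\,ds.
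\]
Move this contour to $\Re s=-1+\eps$. The residue at $s=0$ is $1+O(1/X)$, and the new integral is $O(|D|^{(\eps-1)/2})$. Multiplying by $\sqrt{|D|}$ and using \eqref{cnf} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Keep the notation of Lemma \ref{expansion}, with $x$ so large that $2\sqrt{2x}+1\leq X$. Insert that lemma into \eqref{deuring}. The function $\sqrt{4p-t^2}$ is unimodal, so the first term gives
\[
\frac1{2\pi p}\sum_{t/(2\sqrt p)\in I}\sqrt{4p-t^2}=\mu_{\ST}(I)+O(p^{-1/2}).
\]
The error term gives $O(x^{-1/2+\eps})$.

For $\Re s=\eps$, the supremum and total variation of $(4p-t^2)^{(1+s)/2}$ on $|t|\leq2\sqrt p$ are both $O(|1+s|\,x^{(1+\eps)/2})$. Partial summation in $t$ now gives a bound that is independent of $I$, namely
\[
\Delta(p)\ll x^{-1/2+\eps}\Big(1+\int_{(\eps)}|(1+s)G(s)|\,A_s^*(p)\,|ds|\Big).
\]
The measure $|(1+s)G(s)|\,|ds|$ has finite mass, and $|c^{-s}|\leq1$ on this line. By the Cauchy-Schwarz inequality and Proposition \ref{maxprop},
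\[
\sum_{x<p\leq2x}\Delta(p)^2\ll x^{-1+2\eps}\big(x+X^{7/3+\eps}\big)\ll x^{1/6+6\eps}.
\]
The theorem follows on summing over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
Theorem \ref{fixed} is uniform in $I$, so
\[
\sum_{p\leq x}W(p)^2\leq2\int_{-1}^1\sum_{p\leq x}\delta(p;[-1,u])^2\,du\ll x^\eps.
\]
The three upper bounds follow from this and Theorems \ref{fixed} and \ref{uniform} by Chebyshev's inequality.

For the lower bound, consider the open intervals between consecutive points $t/(2\sqrt p)$ that lie in $[-1/2,1/2]$. There are $\gg\sqrt p$ of them. On each one $\mu_p([-1,u])$ is constant, so $\delta(p;[-1,u])$ has derivative at most $-1/2$. Each therefore contributes $\gg1/p$ to $W(p)$.
\end{proof}

\section{Sums of Kloosterman sums and the proof of Proposition \ref{maxprop}}\label{maximal}

We use Weil's bound for small moduli, a fourth moment for moduli of intermediate size, and a second moment for large moduli. In this section the value of $\eps$ may change from line to line.

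Let $1\leq R\leq C\leq X$. By a \emph{block} we mean a function of $T\in\R$ and $n\in\Z$ of the form
\[
F(T,n)=\sum_{C\leq c<2C}f_c(T,n),\qquad
f_c(T,n)=\frac1{CR}\sum_{R\leq|h|<2R}\gamma_{c,h}\,S(h^2,n;c)\,e\Big(\frac{hT}{c}\Big),
\]
with $|\gamma_{c,h}|\leq1$. All estimates below are uniform in $C$, $R$ and the $\gamma_{c,h}$. Opening the Kloosterman sum gives
\begin{equation}\label{open}
f_c(T,n)=\sumstar_{a\bmod c}g_c(T,a)\,e\Big(\frac{an}{c}\Big),\qquad
g_c(T,a)=\frac1{CR}\sum_h\gamma_{c,h}\,e\Big(\frac{\bar ah^2+hT}{c}\Big).
\end{equation}

\begin{lemma}\label{single}
For all $c$, $T$ and $n$ we have $f_c(T,n)\ll X^\eps C^{-1/2}$ and
\[
\frac1c\sum_{n\bmod c}|f_c(T,n)|^2=\sumstar_{a\bmod c}|g_c(T,a)|^2\ll\frac{X^\eps}{CR}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the divisor function. Weil's bound \cite[Cor.~11.12]{IK} gives
\[
|S(h^2,n;c)|\leq\tau(c)\,(h^2,n,c)^{1/2}c^{1/2}\leq\tau(c)\,(h,c)\,c^{1/2}.
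\]
The first estimate follows, since $\sum_{0<|h|<2R}(h,c)\leq4R\,\tau(c)$.

The equality is Parseval's identity. Extend the sum over $\bar a$ to all classes modulo $c$. It is then at most $c(CR)^{-2}$ times the number of solutions of $h^2-h'^2=cm$ with $|h|,|h'|<2R$ and $m\in\Z$. There are $O(R)$ solutions with $m=0$. Otherwise $0<|m|\leq4R^2/C\leq4R$, and by the divisor bound each such $m$ gives $O(X^\eps)$ solutions.
\end{proof}

\begin{lemma}\label{second}
For every real $T$,
\[
\sum_{1\leq n\leq X^2}|F(T,n)|^2\ll\frac{X^{2+\eps}}{R}.
\]
\end{lemma}

\begin{proof}
The fractions $a/c$ in \eqref{open} are distinct modulo $1$, and are spaced at least $(2C)^{-2}$ apart. The dual form of the large sieve \cite[Thm 7.7]{IK} bounds the sum by a constant times
\[
(X^2+C^2)\sum_c\ \sumstar_{a\bmod c}|g_c(T,a)|^2.
\]
Now use $C\leq X$ and Lemma \ref{single}.
\end{proof}

In the fourth moment we also average over $T$. The next lemma measures what this gains.

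\begin{lemma}\label{count}
The number of quadruples of pairs $(c_i,h_i)$ with $C\leq c_i<2C$, $R\leq|h_i|<2R$ and
\[
\Big|\frac{h_1}{c_1}+\frac{h_2}{c_2}-\frac{h_3}{c_3}-\frac{h_4}{c_4}\Big|\leq\frac1X
\]
is $O\big(C^3R^3(1+C^2/X)\big)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $d=\gcd(c_4,h_4)$ is the least of the four greatest common divisors. There are $O(CR/m^2)$ pairs with greatest common divisor $m$. Summing over $m\geq d$, we see that each of the first three pairs has $O(CR/d)$ possible values.

Once these are chosen, $h_4/c_4$ lies in an interval of length $2/X$. Such an interval contains $O(1+C^2/X)$ rational numbers with denominator less than $2C$. The value of $h_4/c_4$ and the integer $d$ determine $(c_4,h_4)$. Summing over $d$ proves the lemma.
\end{proof}

\begin{lemma}\label{fourth}
We have
\[
\sum_{1\leq n\leq X^2}\int_{-2X}^{2X}|F(T,n)|^4\,dT\ll\frac{X^\eps}{R}\big(X^3+XC^3+C^5\big).
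\]
\end{lemma}

\begin{proof}
Fix a non-negative Schwartz function $w$ such that $w\geq1$ on $[-2,2]$ and $\widehat w$ is supported in $[-1,1]$. It is enough to bound
\[
\sum_{n\in\Z}w(n/X^2)\int_\R w(T/X)\,|F(T,n)|^4\,dT.
\]
Expand the fourth power using \eqref{open}, and put
\[
\alpha=\frac{a_1}{c_1}+\frac{a_2}{c_2}-\frac{a_3}{c_3}-\frac{a_4}{c_4},\qquad
\xi=\frac{h_1}{c_1}+\frac{h_2}{c_2}-\frac{h_3}{c_3}-\frac{h_4}{c_4}.
\]
By Poisson summation,
\[
\sum_{n\in\Z}w(n/X^2)e(n\alpha)=X^2\sum_{m\in\Z}\widehat w\big(X^2(m-\alpha)\big).
\]
This equals $X^2\widehat w(0)$ if $\alpha\in\Z$. In general it is $O(X^2)$, and it vanishes unless the distance $\|\alpha\|$ from $\alpha$ to $\Z$ is at most $X^{-2}$.

Consider first the terms with $\alpha\in\Z$. If some prime divides exactly one of the $c_i$, then it divides the denominator of $\alpha$. So $c_1c_2c_3c_4$ must be squarefull. (Compare the treatment of moments by Montgomery and Vaughan \cite{MV}.) There are $O(C^2)$ squarefull integers up to $16C^4$, and hence $O(C^2X^\eps)$ possible quadruples $(c_i)$.

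Fix such a quadruple and fix $T$. The sum of $g_{c_1}g_{c_2}\overline{g_{c_3}g_{c_4}}$ over the $a_i$ with $\alpha\in\Z$ equals the mean of $f_{c_1}f_{c_2}\overline{f_{c_3}f_{c_4}}$ over a full period in $n$. Bound two of the factors pointwise and apply Cauchy-Schwarz to the other two. By Lemma \ref{single}, this mean is $O(X^\eps C^{-2}R^{-1})$. The terms with $\alpha\in\Z$ therefore contribute
\[
\ll X^2\cdot X\cdot C^2X^\eps\cdot\frac{1}{C^2R}=\frac{X^{3+\eps}}{R}.
\]

Now consider the terms with $\alpha\notin\Z$, and expand the $g_{c_i}$ as well. The integral over $T$ is $X\widehat w(-X\xi)$. Each term is thus $O(X^3(CR)^{-4})$, and vanishes unless
\[
0<\|\alpha\|\leq X^{-2}\qquad\text{and}\qquad|\xi|\leq X^{-1}.
\]
Fix the $c_i$, and let $\ell$ be their least common multiple. The map $(a_i)\mapsto\alpha$ is a surjective homomorphism from $\prod_i\Z/c_i\Z$ to $\ell^{-1}\Z/\Z$, so each fiber has $c_1c_2c_3c_4/\ell$ elements. At most $2\ell/X^2$ non-zero elements of the target satisfy $\|\alpha\|\leq X^{-2}$. Hence there are $O(C^4/X^2)$ choices of the $a_i$. By Lemma \ref{count}, these terms contribute
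\[
\ll\frac{X^3}{(CR)^4}\cdot\frac{C^4}{X^2}\cdot C^3R^3\Big(1+\frac{C^2}{X}\Big)=\frac{XC^3+C^5}{R}.\qedhere
\]
\end{proof}

Put $F^*(n)=\sup_{|T|\leq X}|F(T,n)|$. We pass from integrals to suprema by the device that Gallagher \cite{Gal} used for the large sieve.

\begin{lemma}\label{block}
Every block satisfies
\[
\sum_{1\leq n\leq X^2}F^*(n)^2\ll X^{7/3+\eps}.
\]
\end{lemma}

\begin{proof}
Let $Y=C/R$, so that $1\leq Y\leq X$, and write $F'=\partial F/\partial T$. Since $|h/c|\leq2/Y$, the function $YF'/(4\pi)$ is also a block with the same $C$ and $R$. For $r\in\{2,4\}$ and $|T_0|\leq X$, the fundamental theorem of calculus gives
\[
|F(T_0,n)|^r\leq\frac1Y\int_{T_0}^{T_0+Y}|F|^r\,dT+r\int_{T_0}^{T_0+Y}|F|^{r-1}|F'|\,dT.
\]
Consequently
\[
F^*(n)^r\ll\frac RC\int_{-2X}^{2X}\big(|F|^r+|YF'|^r\big)\,dT.
\]
Lemmas \ref{second} and \ref{fourth} now yield
\begin{align}
\sum_{1\leq n\leq X^2}F^*(n)^2&\ll X^{3+\eps}/C,\label{max2}\\
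\sum_{1\leq n\leq X^2}F^*(n)^4&\ll X^\eps\big(X^3/C+XC^2+C^4\big).\label{max4}
\end{align}

If $C\leq X^{1/3}$, then Lemma \ref{single} gives $F^*(n)\ll X^\eps C^{1/2}\leq X^{1/6+\eps}$ for every $n$, which suffices. If $X^{1/3}\leq C\leq X^{2/3}$, then the right side of \eqref{max4} is $O(X^{8/3+\eps})$. By Cauchy-Schwarz the sum in the lemma is then $\ll(X^2\cdot X^{8/3+\eps})^{1/2}\ll X^{7/3+\eps}$. If $C\geq X^{2/3}$, the lemma follows from \eqref{max2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxprop}]
Represent the non-zero classes modulo $c$ by the integers $h\neq0$ with $-c/2<h\leq c/2$. For these $h$,
\[
\sum_{T_1<t\leq T_2}e\Big(\frac{ht}{c}\Big)=\frac{e(hT_2/c)-e(hT_1/c)}{1-e(-h/c)},
\qquad
|1-e(-h/c)|\geq\frac{4|h|}{c}.
\]
Hence $\sum_{T_1<t\leq T_2}A(t,n)=\Phi(T_2,n)-\Phi(T_1,n)$, where
\[
\Phi(T,n)=\sum_{c\leq X}\sum_h\frac{\beta_c}{c^2\,(1-e(-h/c))}\,S(h^2,n;c)\,e\Big(\frac{hT}{c}\Big).
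\]
The coefficient of $S(h^2,n;c)e(hT/c)$ is at most $1/(c|h|)$ in absolute value. Splitting $c$ and $|h|$ into dyadic ranges therefore writes $\Phi$ as a sum of $O((\log X)^2)$ blocks. The proposition follows from Lemma \ref{block} and the triangle inequality.
\end{proof}

This completes the proof of Theorem \ref{uniform}.

\end{document}
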